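\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\Ot}{\widetilde{\mathcal O}}

\begin{document}

\title{Faster Quantum Algorithms for Neutrino-nucleus Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Long-baseline neutrino experiments need both the weak response of argon and the
final states that contribute to it. We give two quantum algorithms for this problem
in lattice pionless effective field theory. The first is a quantum walk in which
antisymmetry allows a measurement to replace half of the routing of nucleon
registers. On the current time-evolution benchmark for $40$ nucleons it uses
$1.2\times10^7$ $T$ gates, $17$ times fewer than the best previous estimate for the
same Hamiltonian. In the original setting of Roggero \emph{et al.}, it samples the
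$^{40}$Ar response at $10$~MeV resolution with $6.2\times10^6$ $T$ gates and $610$
qubits, in place of about $10^9$ rotations and $4012$ qubits. The second algorithm
generates complete events, consisting of a momentum transfer, an energy transfer and
the final state of the nucleus. For $A$ nucleons and resolution $\Delta\omega$ it
uses $\Ot(A+\Delta\omega^{-4})$ gates, whereas previous methods cost at least the
product $A/\Delta\omega$. It needs no assumption on gaps or correlation lengths.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Oscillation experiments such as DUNE infer the energy of a neutrino from the debris
of its collision with a nucleus. The inference relies on event generators, which must
draw a momentum transfer, an energy transfer and a hadronic final state with the
correct joint probability. The nuclear models inside these generators are a leading
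source of systematic error~\cite{NuSTEC}.

Roggero and Carlson showed that a quantum computer can sample the energy transfer and
prepare the corresponding final state~\cite{RC}. Their algorithm applies the current
to the ground state and then performs phase estimation. Roggero, Li, Carlson, Gupta
and Perdue estimated its cost in pionless effective field theory~\cite{RLCGP}. For
$^{40}$Ar on $M=10^3$ sites with resolution $\Delta\omega=10$~MeV, they found about
$4012$ qubits, $10^{10}$ CNOT gates and $10^9$ rotations.

Later work has reduced the cost of the time evolution. Watson \emph{et al.} sharpened
the analysis of product formulae~\cite{Watson}. Weiss \emph{et al.} proposed a
first-quantized simulation~\cite{Weiss}, and Spagnoli, Lissoni and Roggero obtained
in that encoding a cost $\Ot(A^2\tau)$ for $A$ nucleons and time $\tau$~\cite{SLR}.
Kane \emph{et al.} recently optimized the second-quantized circuits and compared
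these approaches on a common benchmark~\cite{Kane}. The lowest count there,
$2.1\times10^8$ $T$ gates, is that of Ref.~\cite{SLR}. The general lattice algorithm
of Haah, Hastings, Kothari and Low costs $\Ot(M\tau)$~\cite{HHKL}. All of these
methods evolve the whole nucleus for a time $\tau\sim1/\Delta\omega$, and all of
their costs grow at least as $A\tau$.

Here we improve both the explicit count and the scaling. In Sec.~\ref{sec:model} we
construct a cheaper quantum walk, which gives the estimates for argon in
Tabs.~\ref{tab:evol} and~\ref{tab:resp}. In Sec.~\ref{sec:events} we show that a
complete event can be generated at a cost that is additive in the nucleon number and
the resolution. Circuit details and error bounds are in the appendices. All counts
are derived analytically. Like the figures with which we compare them, they exclude
ground-state preparation and error correction.

\section{Lattice Nuclear Model}
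\label{sec:model}

We place $A$ nucleons, each with four spin-isospin states, on a periodic lattice with
$M=L^3$ sites. Let $x_j$ be the position of nucleon $j$, and let $n_j$ be the number
of \emph{other} nucleons on that site. The Hamiltonian of Ref.~\cite{RLCGP} is
\begin{equation}
\label{eq:H}
H=\sum_{j=0}^{A-1}\big[k_j+v(n_j)\big],\qquad
v(n)=\frac{C_0}{2}\,n+\frac{D_0}{6}\,n(n-1).
\end{equation}
Indeed, a site holding $m$ nucleons contributes
$m\,v(m-1)=C_0\binom m2+D_0\binom m3$. The kinetic energy is either the hopping term
of Ref.~\cite{RLCGP} or the quadratic dispersion of Ref.~\cite{SLR},
\begin{equation}
k=t\sum_{d=1}^3(2-2\cos p_d)\qquad\text{or}\qquad k=t\sum_{d=1}^3p_d^2,
\end{equation}
with lattice momenta $p_d\in[-\pi,\pi)$. We use the second form only for comparison,
at $L=8$. The couplings are listed in Tab.~\ref{tab:par}.

\begin{table}[h]
\begin{tabular}{c|c|c||c|c|c}
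$t$ & $C_0$ & $D_0$ & $\Lambda_V$ & $\Lambda_K$ (hopping) & $\Lambda_K$ (quadratic)\\ \hline
10.5794 & $-98.2266$ & 127.8397 & 34.753 & 63.476 & 156.622
\end{tabular}
\caption{Couplings at lattice spacing $1.4$~fm~\cite{RLCGP}, and the derived
constants of Sec.~\ref{sec:walk}. All values are in MeV.}
\label{tab:par}
\end{table}

Each nucleon is stored in a register of $b+2$ qubits, where
$b=3\lceil\log_2L\rceil$. Physical states are antisymmetric in the $A$ registers, and
$P$ denotes the projector onto them.

A component of the one-body current is specified by a spin-isospin matrix $\Gamma$
with $\|\Gamma\|\le1$:
\begin{equation}
O(q)=\sum_xe^{iq\cdot x}o_x,\qquad o_x=\sum_j\delta_{x_j,x}\,\Gamma_j .
\end{equation}
The response of a target state $\ket{\Psi_0}$ of energy $E_0$ is
\begin{equation}
S(q,\omega)=\sum_f\big|\bra{\Psi_f}O(q)\ket{\Psi_0}\big|^2\,\delta(\omega-E_f+E_0).
\end{equation}

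\subsection{Qubitization with a tagged nucleon}
\label{sec:walk}

First-quantized block encodings usually swap a selected particle into a work
register, act on it, and swap it back~\cite{Su}. These two swap networks are a leading
cost. We show that one network per step is enough.

We call register $0$ the tagged nucleon. We work in the \emph{tagged space} of states
that are antisymmetric in registers $1,\dots,A-1$, which contains the physical states.
All terms of Eq.~\eqref{eq:H} have the same matrix elements between physical states,
so
\begin{equation}
\label{eq:PhP}
P\big[k_0+v(n_0)\big]P=\frac{H}{A}\,P .
\end{equation}
It therefore suffices to act on the tagged nucleon, provided that we can apply
operations controlled on $P$.

Let $\mathcal S_j$ be any permutation of the registers that carries register $0$ to
position $j$, multiplied by its sign. Every signed permutation is a unique product of
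one $\mathcal S_j$ and a signed permutation of registers $1,\dots,A-1$, which acts
first. The latter is the identity on the tagged space. On that space we thus have
\begin{equation}
\label{eq:coset}
P=\frac1A\sum_j\mathcal S_j,\qquad \mathcal S_jP=P .
\end{equation}
Let $Y_0$ and $Y_1$ be unitaries on ancilla qubits, and let $\ket\Phi$ be any joint
state of these ancillas and the tagged space. We prepare an index register in
$\ket u=A^{-1/2}\sum_j\ket j$ and apply $\sum_j\ket j\bra j\otimes\mathcal S_j$. We
then apply $Y_1$ if the index register is in the state $\ket u$, and $Y_0$ otherwise.
By Eq.~\eqref{eq:coset} the result is
\begin{equation}
\label{eq:gadget}
\frac1{\sqrt A}\sum_j\ket j\big[Y_0\mathcal S_j+(Y_1-Y_0)P\big]\ket\Phi
=\frac1{\sqrt A}\sum_j\ket j\,\mathcal S_j\big[Y_1P+Y_0(1-P)\big]\ket\Phi .
\end{equation}
Now we measure the index. Whatever the outcome, we have applied $Y_1P+Y_0(1-P)$
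followed by a \emph{known} permutation, which we undo by renaming the registers. The
procedure is exact and always succeeds. Its single network costs $(A-1)(b+2)$ Toffoli
gates.

We next treat the interaction. The Pauli principle gives $n_0\le3$ in physical states.
On these four values $v$ has the Fourier expansion
\begin{equation}
\label{eq:fourier}
v(n)=c_0+c_1\,i^n+c_1^*(-i)^n+c_2(-1)^n,
\end{equation}
with
\begin{equation}
c_0=\frac{3C_0}4+\frac{D_0}3,\qquad
c_1=\frac{-(C_0+D_0/3)+i(C_0+D_0)}4,\qquad
c_2=-\frac{C_0}4-\frac{D_0}6 .
\end{equation}
The value $n_0=4$ can occur in the tagged space, but it does not enter
Eq.~\eqref{eq:PhP}. Each term factorizes over pairs, because
$i^{sn_0}=\prod_{j\ge1}i^{s\delta_{x_j,x_0}}$. One pass of $A-1$ equality tests
therefore applies the two- and three-nucleon forces together, and leaves no counter to
erase. The pass costs $(A-1)b$ Toffoli gates.

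For the hopping term we define five unitaries $u_l$ with weights $\mu_l$:
\begin{equation}
(u_d,\mu_d)=\big(-e^{ip_d},\,2t\big)\quad(d=1,2,3),\qquad
(u_4,\mu_4)=\Big(\frac{c_1}{|c_1|}\,i^{n_0},\,2|c_1|\Big),\qquad
(u_5,\mu_5)=\Big(\frac{c_2}{|c_2|}(-1)^{n_0},\,|c_2|\Big).
\end{equation}
Here $p_d$ refers to the tagged nucleon. The total weight is
$\Lambda=\Lambda_K+\Lambda_V$, with $\Lambda_K=6t$ and $\Lambda_V=2|c_1|+|c_2|$. For
the quadratic dispersion only the $u_d$ and their weights change, giving
$\Lambda_K=3\pi^2t/2$ (Appendix~\ref{app:step}). The select unitary and the label
state are
\begin{equation}
V_S=\sum_l\ket l\bra l\otimes\big(\ket1\bra0\otimes u_l+\ket0\bra1\otimes u_l^\dagger\big),
\qquad
\ket G=\sum_l\sqrt{\mu_l/\Lambda}\,\ket l\ket+ .
\end{equation}
The unitary $V_S$ is Hermitian and preserves the tagged space, and
$\bra GV_S\ket G=\sum_l\mu_l(u_l+u_l^\dagger)/(2\Lambda)$. Setting
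$\Pi=\ket G\bra G\otimes P$ and using Eqs.~\eqref{eq:PhP} and~\eqref{eq:fourier}, we
find
\begin{equation}
\Pi V_S\Pi=\frac{H-\bar E}{\lambda}\,\Pi,\qquad
\lambda=A\Lambda,\qquad \bar E=A(\Lambda_K+c_0).
\end{equation}
For $A=40$ this gives $\lambda=3929.2$~MeV with hopping and $\lambda=7655.0$~MeV with
the quadratic dispersion. A normalization linear in $A$ was first obtained in
Ref.~\cite{SLR}.

The qubiterate~\cite{LC} is $Q=RV_S$, where $R=2\Pi-1$. For a physical eigenstate
$\ket E$, put $\cos\theta=(E-\bar E)/\lambda$. Since $V_S^2=1$, there is a state
$\ket{E^\perp}$ annihilated by $\Pi$ such that
\begin{equation}
\label{eq:plane}
V_S\ket{G,E}=\cos\theta\ket{G,E}+\sin\theta\ket{E^\perp},\qquad
V_S\ket{E^\perp}=\sin\theta\ket{G,E}-\cos\theta\ket{E^\perp}.
\end{equation}
In this plane $Q$ has eigenvalues $e^{\pm i\theta}$.

By a \emph{step} we mean one controlled $V_S$ and one use of Eq.~\eqref{eq:gadget}. Its
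Toffoli count is
\begin{equation}
\label{eq:step}
(A-1)(2b+2)+\mathcal O(b+\log A).
\end{equation}
Appendix~\ref{app:step} lists every contribution for $A=40$, including the control
logic and the synthesis of rotations. The total is at most $3942$ $T$ gates for $L=8$
and $4878$ for $L=10$, with at most $50$ ancilla qubits.

\subsection{Time evolution and response: number of steps}
\label{sec:counts}

The benchmark of Ref.~\cite{Kane} evolves $40$ nucleons on an $8^3$ lattice with error
$0.1$. The time is that needed by a $10$~MeV nucleon to cross the box,
$\tau=0.389~\text{MeV}^{-1}$. The method of Berry \emph{et al.}~\cite{Doubling}
performs this evolution with slightly more than $\lambda\tau$ calls to $V_S$. It uses
two controlled reflections per call, but both fit within one use of
Eq.~\eqref{eq:gadget}.

Appendix~\ref{app:evol} shows that the step counts in Tab.~\ref{tab:evol} give a total
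error below $2\times10^{-3}$. For the Hamiltonian of Ref.~\cite{SLR} the $T$ count
falls by a factor of $17$. With hopping, it is $280$ times below the best
second-quantized count.

\begin{table}[h]
\begin{tabular}{l|c|c}
Method & Steps & $T$ gates\\ \hline
Second quantization, product formula~\cite{Watson} & & $4.7\times10^{12}$\\
Second quantization, signal processing~\cite{Kane} & & $1.8\times10^{9}$\\
First quantization, quadratic dispersion~\cite{SLR} & & $2.1\times10^{8}$\\ \hline
This work, quadratic dispersion & 3103 & $1.2\times10^{7}$\\
This work, hopping & 1633 & $6.4\times10^{6}$
\end{tabular}
\caption{Time evolution of $40$ nucleons on an $8^3$ lattice for the crossing time.
The first three counts are taken from Table~II of Ref.~\cite{Kane}. Our circuits use
at most $490$ qubits.}
\label{tab:evol}
\end{table}

To sample the response we estimate the phase of $Q$ directly~\cite{Poulin,Babbush},
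starting from the normalized state $O(q)\ket{\Psi_0}$. Appendix~\ref{app:qpe} shows
that resolution $\Delta\omega$ takes on average at most
\begin{equation}
\label{eq:N}
\left\lceil\frac{\pi\lambda}{\Delta\omega}\right\rceil+30
\end{equation}
steps. This includes returning a physical final state for exclusive measurements. The
resulting costs are in Tab.~\ref{tab:resp}, whose first two rows refer to the same
Hamiltonian and lattice.

\begin{table}[h]
\begin{tabular}{l|c|c|c}
 & Qubits & $\Delta\omega=100$~MeV & $\Delta\omega=10$~MeV\\ \hline
Ref.~\cite{RLCGP}, $10^3$, hopping & 4012 & $\sim10^8$ rotations & $\sim10^9$ rotations\\ \hline
This work, $10^3$, hopping & 610 & $7.5\times10^5$ $T$ & $6.2\times10^6$ $T$\\
This work, $8^3$, hopping & 490 & $6.1\times10^5$ $T$ & $5.0\times10^6$ $T$\\
This work, $8^3$, quadratic & 490 & $1.1\times10^6$ $T$ & $9.6\times10^6$ $T$
\end{tabular}
\caption{Cost of phase estimation for one sample of the $^{40}$Ar response. Each
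arbitrary rotation in the first row would take tens of $T$ gates.}
\label{tab:resp}
\end{table}

\section{Event generation}
\label{sec:events}

The cost obtained so far still scales as $A^2/\Delta\omega$. To improve the scaling we
use the fact that a generator draws the momentum transfer at random. We can therefore
keep the position of the weak vertex in a quantum register and measure it in the
momentum basis at the end. Until then, the register tells the circuit where the
nucleus was struck.

In this section $H$ has nearest-neighbor hopping and arbitrary couplings, and
$\ket{\Psi_0}$ is any eigenstate. Let $\tau=2\pi/\Delta\omega$ and
$\tau_n=n\tau/2^w$ for $0\le n<2^w$. We choose $w$ so that $2^w\Delta\omega$ exceeds
the spectral width, which is at most $2\lambda$. Our goal is the unnormalized state
\begin{equation}
\label{eq:Omega}
\ket\Omega=\frac1{\sqrt{A\,2^w}}\sum_{n,x}\ket n\ket x\,
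e^{-i(H-E_0)\tau_n}\,o_x\ket{\Psi_0}.
\end{equation}
We Fourier transform its first two registers and measure them. The outcome $(k,q)$
leaves the nucleus in
\begin{equation}
\label{eq:event}
\frac1{\sqrt{AM}}\,F_k(H-E_0)\,O(q)\ket{\Psi_0},\qquad
F_k(\omega)=2^{-w}\sum_ne^{-i(\omega-k\Delta\omega)\tau_n},
\end{equation}
and has weight $(AM)^{-1}\!\int\! d\omega\,|F_k(\omega)|^2S(q,\omega)$. For each $q$,
these are exactly the energy distribution and the final state of Ref.~\cite{RC}. The
momentum $q$ is drawn according to its strength. Known leptonic factors can be applied
afterwards as event weights.

The squared norm of $\ket\Omega$ is the strength per nucleon averaged over momenta,
\begin{equation}
\bar s=\frac1A\sum_x\big\|o_x\ket{\Psi_0}\big\|^2
=\frac1{AM}\sum_q\int d\omega\,S(q,\omega).
\end{equation}
For the density, $\Gamma=1$, we have $\bar s\ge1$. For the Fermi and Gamow--Teller
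currents that turn a neutron into a proton, $[o_x^\dagger,o_x]$ is the neutron excess
on site $x$. Since $o_x^\dagger o_x\ge[o_x^\dagger,o_x]$, the strength $\bar s$ is at
least the neutron excess per nucleon, which is $0.1$ for $^{40}$Ar.

The result of this section is the following. \emph{Given one copy of $\ket{\Psi_0}$, a
circuit with}
\begin{equation}
\label{eq:main}
\Ot\!\left(A+\Big(1+\frac{\Lambda}{\Delta\omega}\Big)^{4}\right)
\end{equation}
\emph{gates produces a heralded branch that is within $\epsilon$ in norm of
$\ket\Omega/\sqrt{108}$.} Here $\Ot$ hides powers of $\log M$, $\log(1/\epsilon)$ and
$\log(2+\Lambda\tau)$. All one- and two-qubit gates are counted, with unrestricted
connectivity. Up to $2\epsilon$, the success probability is $\bar s/108$, whatever the
resolution.

\subsection{State preparation}
\label{sec:vertex}

Suppose nucleon $j$ lies in a region $B$. Its \emph{rank} in $B$ is the number of
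indices $i<j$ with $x_i\in B$. Given $B$ and all positions, the index and the rank
determine each other. Either can be computed from the other by scanning the registers
with a counter. For a site or a box $B$, we can thus replace one by the other
reversibly, with $\Ot(A)$ gates.

The \emph{vertex circuit} acts on an index register $\ket j$ and the nucleons. It
copies $x_j$ into the vertex register and applies a block encoding of $\Gamma_j$, whose
ancilla is postselected. It then replaces $j$ by its rank on that site, which lies in
$\{0,1,2,3\}$. Finally it projects the rank onto the uniform superposition of these
four values. For any $\ket\phi$ with at most four nucleons per site, the accepted
branch is
\begin{equation}
\label{eq:vertex}
\ket j\ket\phi\longmapsto\frac12\sum_x\ket x\,\delta_{x_j,x}\Gamma_j\ket\phi .
\end{equation}

On the input $\ket u\ket{\Psi_0}$ this yields
$(4A)^{-1/2}\sum_x\ket x\,o_x\ket{\Psi_0}$, so the success probability is $\bar s/4$.
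One could instead choose $q$ uniformly and apply $O(q)$ as a linear combination of
unitaries~\cite{Excited}, with normalization $A$. That succeeds with average
probability $\bar s/A$. The vertex circuit thus consumes $A/4$ times fewer ground
states per event. It can be used on its own, by measuring $q$ and then running the
phase estimation of Sec.~\ref{sec:counts}.

\subsection{Real time dynamics near the vertex}
\label{sec:local}

Because $\ket{\Psi_0}$ is an eigenstate,
\begin{equation}
\label{eq:heis}
e^{-i(H-E_0)\tau_n}o_x\ket{\Psi_0}=e^{-iH\tau_n}o_x\,e^{iH\tau_n}\ket{\Psi_0}.
\end{equation}
By the Lieb--Robinson bound~\cite{LR,HHKL}, only the part of $H$ near $x$ matters on
the right. This truncation is standard for local expectation values. Related ideas are
phase estimation on an evolving operator~\cite{Sels}, the use of an explicit probe to
obtain all momenta at once~\cite{Granet}, and superpositions of windows in matrix
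product state calculations~\cite{VanDamme}.

The difficulty here is that the backward evolution precedes the vertex, so its region
must be chosen before $x$ is known. Choosing $x$ uniformly would suppress the success
probability by $A/M$. We avoid this loss by storing a rank, which stays valid while the
nucleons move inside a closed box.

Let $\ell=\mathcal O(\Lambda\tau+\log(M/\epsilon))$ be the length fixed in
Appendix~\ref{app:err}. We assume $L\ge4\ell$ and treat smaller lattices there. Divide
each axis into intervals of length $\ell$, enlarging the last to absorb the remainder.
This partitions the lattice into cells $c$, and $c(x)$ is the cell containing $x$. Let
$B_c$ be the box formed by $c$ and its $26$ neighbors. Let $H_c$ contain the terms of
the second-quantized Hamiltonian that lie inside $B_c$, and put
$U_c=e^{-iH_c\tau_n}$. The number $N_c$ of nucleons in $B_c$ commutes with $U_c$.

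With the time register in a uniform superposition, we proceed as follows.
\begin{enumerate}
\item Prepare the uniform superposition of the $27A$ pairs $(j,c)$ with $x_j\in B_c$.
To do so, prepare $j$ and one of $27$ offsets, add the offset to $c(x_j)$, and erase
the offset. Then replace $j$ by its rank $\rho$ in $B_c$.
\item Apply $U_c^\dagger$.
\item Convert $\rho$ back to an index $j$ using the current positions. Reject unless
$x_j\in c$.
\item Run the vertex circuit, and erase $c=c(x)$.
\item Apply $U_{c(x)}$.
\end{enumerate}
We write $\Theta(\cdot)$ for the projector onto a condition. For fixed $n$, the state
after the second stage is
\begin{equation}
\frac1{\sqrt{27A}}\sum_{c,\rho}\ket{c,\rho}\,U_c^\dagger\,\Theta(N_c>\rho)\ket{\Psi_0}
=\frac1{\sqrt{27A}}\sum_{c,\rho}\ket{c,\rho}\,\Theta(N_c>\rho)\,U_c^\dagger\ket{\Psi_0}.
\end{equation}
On the right, every nucleon now in $B_c$ corresponds to exactly one $\rho$. The third
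stage therefore leaves
\begin{equation}
\frac1{\sqrt{27A}}\sum_{c,j}\ket{c,j}\,\Theta(x_j\in c)\,U_c^\dagger\ket{\Psi_0}.
\end{equation}
By Eq.~\eqref{eq:vertex}, the last two stages turn this into
\begin{equation}
\label{eq:out}
\frac1{\sqrt{108A}}\sum_x\ket x\,U_{c(x)}\,o_x\,U_{c(x)}^\dagger\ket{\Psi_0}.
\end{equation}
Appendix~\ref{app:err} shows that replacing $H_{c(x)}$ by $H$ changes this vector by
at most $\epsilon/2$. By Eq.~\eqref{eq:heis}, that replacement gives
$\ket\Omega/\sqrt{108}$ once the time register is included.

Stages 1, 3 and 4 cost $\Ot(A)$ gates. In stages 2 and 5 the nucleon state is
antisymmetric for each value of the other registers. Appendix~\ref{app:box} implements
these two stages on such states, each to error $\epsilon/8$, with
$\Ot(A+\ell^3(1+\Lambda\tau))$ gates. The remaining $\epsilon/4$ covers gate
synthesis. This proves Eq.~\eqref{eq:main}.

Up to logarithms, Eq.~\eqref{eq:main} is below the space-time volume $A\Lambda\tau$
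whenever $1\ll\Lambda\tau\ll A^{1/3}$. For $\Lambda\tau\le A^{1/4}$ it is $\Ot(A)$,
which is optimal in this encoding. To see this, let a charged current act on a target
made only of neutrons. The exact final state has its one proton in each register with
probability $1/A$. A run that touches fewer than $A/2$ registers therefore has fidelity
below $1/2$.

\section{Conclusions and Outlook}

We have reduced the $T$ count of the $40$-nucleon benchmark by a factor of $17$. One
sample of the argon response at $10$~MeV resolution now takes fewer than $10^7$ $T$
gates. The identity behind the cheaper routing, Eq.~\eqref{eq:gadget}, uses only
antisymmetry, so it is available in other first-quantized simulations. We have also
shown that a complete scattering event can be generated without evolving the whole
nucleus.

The two results serve different regimes. For argon at $10$~MeV the light cone is larger
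than the nucleus, so Eq.~\eqref{eq:main} brings no numerical saving. The practical
choice there is the vertex circuit followed by the tagged walk. In addition,
Eq.~\eqref{eq:main} concerns events in which $q$ is drawn. Selecting a bin of momenta
costs the inverse of its share of the strength, and we do not claim the same bound for
one prescribed lattice momentum.

Ground-state preparation is likely to dominate a full calculation. The tagged walk can
be used in eigenstate filters, and the vertex circuit lowers the number of
preparations, but a good trial state is still needed. Extensions to pion exchange and
two-body currents also remain to be worked out.

\appendix

\section{Circuit primitives}
\label{app:prim}

Clifford gates, measurements and classical feed-forward do not enter the $T$ count. A
Toffoli gate costs four $T$ gates~\cite{Jones}. The AND of $m$ bits costs $m-1$ Toffoli
gates and is erased by measurement with none~\cite{Gidney}. A controlled swap of two
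qubits costs one Toffoli gate, and a controlled Hadamard costs two $T$ gates.

We charge $40$ $T$ gates per rotation. With the standard mean synthesis cost
$1.15\log_2(1/\delta)+9.2$~\cite{BRS}, this gives accuracy $\delta=10^{-8}$. None of
our circuits in Tabs.~\ref{tab:evol} and~\ref{tab:resp} has more than $5\times10^4$
rotations on average, so the total synthesis error is below $10^{-3}$.

The routing network has layers $r=0,1,\dots$, each controlled on bit $r$ of the index
$j$. Layer $r$ swaps registers $i$ and $i+2^r$ for all $i<2^r$ with $i+2^r<A$. Each
register swap comes with a $Z$ gate on the control, which supplies its sign. Before
layer $r$ the tagged nucleon is at position $j\bmod2^r$, so it ends at position $j$.
Every register except $0$ is the upper partner of exactly one swap. There are thus
$A-1$ register swaps.

\section{Details on qubitization}

\subsection{Gate cost per step}
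\label{app:step}

We take $A=40$ and a phase register of $w\le13$ qubits, which covers all tabulated
cases.

\emph{Index and label.} The six-qubit state $\ket u$ is uniform on $5\times8$ values.
It takes one rotation and two controlled Hadamards. We store the label as a product
state of five qubits. One qubit chooses between kinetic and potential energy, two
choose among the three directions, one chooses between $l=4$ and $l=5$, and one is in
$\ket+$. In $V_S$, the operator $\ket l\bra l$ then stands for the projector onto the
strings that select term $l$. The label state takes three rotations and one controlled
Hadamard.

\emph{Operations controlled on $\Pi$.} After the network we undo both preparations and
compute a flag for all $11$ qubits being zero, with $10$ Toffoli gates. Given the flag,
a controlled $R$ or a measurement of $\Pi$ is a Clifford operation. We then erase the
flag, redo the preparations and measure the index. In all, the index circuit runs three
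times and the label circuit twice. This takes $9$ rotations and $16$ $T$ gates.

\emph{Decoding.} The controlled $V_S$ has nine cases: six shifts, $u_4$, $u_4^\dagger$
and $u_5$. A binary decision tree flags them with $8$ Toffoli gates. The phase
$e^{\pm i\arg c_1}$ takes two rotations.

\emph{Interaction.} CNOT gates from the flags set two bits $s=s_0+2s_1$. We take
$s=1,3,2$ for $u_4,u_4^\dagger,u_5$, and $s=0$ otherwise. For each $j\ge1$ we compute
$e=\delta_{x_j,x_0}$ with $b-1$ Toffoli gates. A CZ gate applies $(-1)^{s_1e}$, and one
more AND followed by an $S$ gate applies $i^{s_0e}$. All ANDs are erased before the
next $j$.

\emph{Hopping.} Let $m=b/3$. A controlled shift modulo $L$ is a controlled increment
modulo $2^m$, followed if $L<2^m$ by a controlled exchange of the values $L$ and $0$.
Each part takes $m-1$ Toffoli gates. The six shifts cost at most $12(m-1)\le36$.

\emph{Quadratic dispersion.} For $L=8$ write $p_d=\pi\nu/4$ with $-4\le\nu\le3$. We add
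to $\ket G$ two uniform two-bit integers $\alpha$ and $\alpha'$. Let $\gamma$ and
$\gamma'$ indicate whether $\alpha+|\nu|\ge4$ and $\alpha'+|\nu|\ge4$. Each equals one
with probability $|\nu|/4$. The unitary $u_d=-(-1)^{\gamma\gamma'}$ therefore averages
to $2p_d^2/\pi^2-1$, and its weight is $\mu_d=\pi^2t/2$.

In two's complement, $|\nu|$ is the sum of the sign bit and the two low bits XORed with
the sign bit. Hence $\gamma$ is the carry of a two-bit addition with carry-in, which
costs two Toffoli gates. The controlled sign costs one more. A three-qubit Fourier
transform costs three Toffoli gates and one $T$ gate, and we need two per direction.
The three directions total $33$ Toffoli gates and $6$ $T$ gates. The four extra label
qubits add $4$ Toffoli gates to the flag.

\emph{Total.} Phase estimation adds at most $w-2\le11$ Toffoli gates per step, and time
evolution adds two rotations. The Toffoli gates beyond $(A-1)(2b+2)$ number at most
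$10+8+36+11=65$ for hopping and $14+8+33+11=66$ for the quadratic dispersion. Rounding
both up to $70$, a step costs at most
\begin{equation}
4\big[39(2b+2)+70\big]+22+13\times40
\end{equation}
$T$ gates. This is $3942$ for $b=9$ and $4878$ for $b=12$. The ancillas are $6$ index
qubits, at most $9$ label qubits, $13$ phase qubits, one control and $20$ reusable work
qubits.

\subsection{Time evolution}
\label{app:evol}

We follow Ref.~\cite{Doubling} and make the constants explicit. Write the eigenvalues
of $iQ$ as $y=e^{i\varphi}$, so that $\sin\varphi=\cos\theta$ for both signs of
$\theta$. Up to a known phase we must apply $e^{-iz\sin\varphi}$, where
$z=\lambda\tau$.

Truncate the Jacobi--Anger series of this function at an even degree $N$. The error is
at most $\eta=2\sum_{m>N}|J_m(z)|$. Divide the truncated series by $1+\eta$ and write
it as $f-ig$ with $f$ and $g$ real. Then $f$ has only even harmonics, $g$ has only odd
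ones, $f^2+g^2\le1$, and $f-ig$ is within $2\eta$ of the target.

By the Fej\'er--Riesz theorem in the variable $y^2$, the function $1-f^2-g^2$ is a
non-negative constant times at most $N$ factors
\begin{equation}
|y^2-r^2|^2=\big|1-|r|^2+r^*y-ry^{-1}\big|^2 .
\end{equation}
The expression inside the modulus on the right is conjugated by $y\to-y$, and so is any
product of such expressions. Thus $1-f^2-g^2=f_1^2+g_1^2$, where $f_1$ and $g_1$ are
real and of degree at most $N$, with even and odd harmonics respectively.

We use the following theorem of Motlagh and Wiebe~\cite{GQSP}, written in the variable
$y^2$. Suppose two Laurent polynomials have exponents in $\{-d,-d+2,\dots,d\}$ and
their squared moduli sum to one on the unit circle. Then they form the first column of
a product of $d$ factors $\mathrm{diag}(y,y^{-1})$ interleaved with single-qubit gates.

We take $d=N+1$ and the column $\big(y(f+if_1),\,g_1-ig\big)$, and fix the determinant
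to be one. Multiplying by $\mathrm{diag}(y^{-1},1)$ on the left and
$\mathrm{diag}(1,y)$ on the right gives
\begin{equation}
\begin{pmatrix}f+if_1&-g_1-ig\\ g_1-ig&f-if_1\end{pmatrix}.
\end{equation}
Its expectation value in $\ket+$ is $f-ig$. With the control qubit in $\ket+$, the
output is therefore within $2\sqrt\eta$ in norm of the exact evolution.

The gate $\mathrm{diag}(Q,Q^\dagger)$ is $V_S$ between two controlled reflections.
Consecutive calls to $V_S$ are separated only by such reflections and by gates on the
control qubit. These share one flag, and hence one network. Adjacent $Z$ rotations of
the control merge, which leaves two rotations per step. The evolution takes $N+3$
steps.

It remains to bound $\eta$. Put $\xi=\sqrt{1-z^2/N^2}$. Kapteyn's
inequality~\cite{DLMF} gives
$|J_m(z)|\le e^{-m(\operatorname{artanh}\xi-\xi)}\le e^{-m\xi^3/3}$ for $m\ge N>z$.
Summing over $m>N$,
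\begin{equation}
\eta\le6\,\xi^{-3}e^{-N\xi^3/3}.
\end{equation}
For the quadratic dispersion $z\le2978$, and $N=3100$ gives $\xi^3>0.0214$. For hopping
$z\le1529$, and $N=1630$ gives $\xi^3>0.0416$. In both cases $\eta<10^{-7}$ and
$2\sqrt\eta<10^{-3}$.

\subsection{Phase estimation and the final state}
\label{app:qpe}

Let $N=\lceil\pi\lambda/\Delta\omega\rceil$ and $2^w\ge2N+1$. We prepare a uniform
superposition of the integers $|n|\le N$, stored as sign and magnitude. For a physical
input $\ket\psi$ we have $Q^{-n}\ket{G,\psi}=RQ^n\ket{G,\psi}$, because $Q^{-1}=RQR$.
We thus apply $Q^n$ with $N$ steps, the $r$-th controlled on $r\le|n|$, and one final
$R$ controlled on the sign. Before each step, an equality test on the $w-1$ magnitude
bits updates the control. The factor of two gained from negative powers is due to
Ref.~\cite{Babbush}.

We convert $n$ to two's complement, Fourier transform and measure. For the eigenphase
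$\pm\theta$, the outcome $k$ has amplitude proportional to
$\sum_{|n|\le N}e^{in(\pm\theta-2\pi k/2^w)}$. We report
$\omega=\bar E+\lambda\cos(2\pi k/2^w)-E_0$. The central peak has half-width
$2\pi/(2N+1)$ in angle, and hence at most $\Delta\omega$ in energy. Ordinary phase
estimation with total time $2\pi/\Delta\omega$, as used in Ref.~\cite{RLCGP}, has
half-width $\Delta\omega$. Preparing and reading the register takes $\mathcal O(w)$
Toffoli gates and rotations, which is less than one step.

To recover a physical state we measure $\Pi$, as in Ref.~\cite{Poulin}. On failure we
apply $V_S$ and measure again. By Eq.~\eqref{eq:plane}, each retry succeeds with
probability $\sin^2\theta$. All amplitudes depend on the eigenstate only through $E$.
The output is therefore a function of $H$ applied to $\ket\psi$, and coherence between
channels of equal energy is preserved.

Finally we bound the number of retries. We have $0\le k_j\le2\Lambda_K$,
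$-55.62\le v(n)\le0$ for $n\le3$, and $c_0\simeq-31.06$, all in MeV. Hence
\begin{equation}
|\cos\theta|\le\frac{\Lambda_K+31.06}{\Lambda_K+34.75}<0.981
\end{equation}
for both kinetic terms, and the mean number of retries is below $27$. Adding one step
each for the sign, the phase register and the first measurement gives
Eq.~\eqref{eq:N}.

\section{Details on local evolution}

\subsection{Error bound}
\label{app:err}

In second quantization, $H$ is a sum of on-site and bond terms of even fermion parity.
Each has norm $\mathcal O(\Lambda)$, since $t=\Lambda_K/6$ and both $C_0$ and $D_0$ are
$\mathcal O(|c_1|)$. Terms with disjoint supports commute, so the Lieb--Robinson bound
applies in the following form~\cite{LR,HHKL}. There are absolute constants $\kappa_1$
and $\kappa_2$ such that, for an even operator $o$ on a site at distance at least
$\ell$ from the complement of $B_c$,
\begin{equation}
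\big\|e^{-iHs}o\,e^{iHs}-e^{-iH_cs}o\,e^{iH_cs}\big\|
\le\kappa_1\|o\|\,e^{\kappa_2\Lambda|s|-\ell}.
\end{equation}
Every $x\in c$ satisfies the distance condition, and $\|o_x\|\le4$. The $M$ terms of
Eq.~\eqref{eq:out} are orthogonal through the vertex register. For every $n$, and so
also for the superposition over $n$, the error is at most
\begin{equation}
4\kappa_1\sqrt{\frac{M}{108A}}\;e^{\kappa_2\Lambda\tau-\ell}.
\end{equation}
This is below $\epsilon/2$ for some $\ell=\mathcal O(\Lambda\tau+\log(M/\epsilon))$.

If $L<4\ell$, we use the whole lattice as the only cell and the only box. There is then
no truncation error, and the box still has $\mathcal O(\ell^3)$ sites. The amplitude is
larger by $\sqrt{27}$, and can be reduced to the stated value by random rejection.

\subsection{Evolution operator for a box}
\label{app:box}

We must apply $e^{\pm iH_c\tau_n}$ to an antisymmetric state, controlled on $c$ and
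$n$. The box has $m=\mathcal O(\ell^3)$ fermionic modes. It has one of at most eight
shapes, and we run a controlled circuit for each. We first convert the contents of the
box to occupation numbers, by sorting as in Ref.~\cite{Sort}. General conversions
between the two encodings are discussed in Ref.~\cite{Baker}.

Reversible arithmetic on each register relabels the modes, so that those in $B_c$ are
numbered $1,\dots,m$ and all others have larger labels. We then sort the registers with
a network of $\mathcal O(A\log^2A)$ comparators and record the outcomes. For distinct
labels the record depends only on their initial ordering $\sigma$. A Slater determinant
with labels $a_1<\dots<a_A$ is therefore mapped to
\begin{equation}
\ket{a_1,\dots,a_A}\otimes\frac1{\sqrt{A!}}\sum_\sigma
\operatorname{sgn}(\sigma)\ket{\mathrm{record}(\sigma)}.
\end{equation}
The second factor is the same for all determinants, and we leave it untouched.

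Next we compute the $m$ occupation bits of the box. To do so we sort a copy of the list
together with the labels $1,\dots,m$, mark equal neighbors, and sort the marks back.
Conversely, sorting the labels $1,\dots,m$ with the occupied ones first reconstructs
from these bits the initial part of the list. We use this to erase that part. Both
computations take $\Ot(A+m)$ gates and are made clean by copying the result and
uncomputing.

The modes of the box come first, so $H_c$ now acts on the $m$ bits alone, in the
Jordan--Wigner representation. It conserves the number of occupied modes. After the
evolution we can therefore reverse all of the above, and obtain the evolved
antisymmetric state.

For the evolution itself we use the decomposition of Ref.~\cite{HHKL}, which holds for
even fermionic terms and for open or periodic boundaries. To error $\delta$, evolution
for a time at most $\tau$ is a product of $\mathcal O(1+\Lambda\tau)$ layers. Each
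layer consists of forward or backward evolutions, for a time $\mathcal O(1/\Lambda)$,
on disjoint blocks of side $\mathcal O(\log[m(1+\Lambda\tau)/\delta])$.

Before each layer we reorder the modes so that every block is contiguous. Any
permutation of $m$ Jordan--Wigner modes takes $\mathcal O(m\log^2m)$
gates~\cite{Routing}. Each block is then a system of polylogarithmically many qubits
and Pauli terms, and is evolved with polylogarithmically many gates~\cite{LC}. A layer
thus costs $\Ot(m)$. We repeat the construction for each of the $w$ bits of $n$, where
$w=\mathcal O(\log(2+A\Lambda\tau))$, with $\delta=\mathcal O(\epsilon/w)$. Since
$A\le4M$, the total is $\Ot(A+\ell^3(1+\Lambda\tau))$ gates, as used in
Sec.~\ref{sec:local}.

\end{document}
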